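\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsfonts,amsthm}
\usepackage[allcolors=blue]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remarks}[theorem]{Remarks}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\spa}{span}
\DeclareMathOperator{\Hess}{Hess}
\def\<{{\langle}}
\def\>{{\rangle}}
\def\d{\partial}

\begin{document}

\title{The embedding class of a Riemannian\\ metric is undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The class of a metric is the least codimension in which it can be
locally isometrically immersed into a flat space of some signature.
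To determine the class of a given metric is an old problem, for which
only partial criteria are known. We prove that it has no general
solution: no algorithm computes the class of a polynomial Riemannian
metric at a point, even in a fixed dimension and degree. The reason is
that the local solvability of any linear system of partial
differential equations can be read from the class of an explicit
metric. It also follows that there are smooth metrics that agree to
infinite order at each point with a metric of class $p$, although no
open subset can be isometrically immersed in codimension $p$.
\end{abstract}

Let $\E^N$ stand for an $N$-dimensional real vector space with a
nondegenerate inner product of unspecified signature. The
\emph{embedding class}, or just the \emph{class}, of a Riemannian
manifold $(M^n,g)$ at a point $o$ is the least integer $p=\cl(g,o)$
such that a neighborhood of $o$ has a smooth isometric immersion into
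some $\E^{n+p}$. For a real analytic metric, asking the immersion to
be real analytic defines the \emph{analytic class}
$\cl^\omega(g,o)$. By the theorem of Janet \cite{Ja} and Cartan
\cite{Ca}, the latter never exceeds $n(n-1)/2$. In leaving the ambient
signature free we follow Eisenhart \cite{Ei} and the usage in general
relativity; see \cite{St}, and \cite{DT} for Riemannian metrics.

The \emph{class problem} is to find this number from the metric.
For hypersurfaces of Euclidean space it was taken up in 1936 by Thomas
\cite{Th}, who looked for an algebraic characterization, that is, one
by finitely many polynomial equations and inequalities in the metric
and its derivatives. He found it when the type number is at least
three. Allendoerfer \cite{Al} showed that, also in higher codimension,
a sufficiently large type number reduces the question to the Gauss
equation. This approach was continued by Matsumoto \cite{Ma}, and the
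dependence among the fundamental equations in arbitrary signature was
studied by Goenner \cite{Go}. Many obstructions and explicit
embeddings are known for special metrics; see Chapter 37 of \cite{St}
and the work of Dunajski and Tod \cite{DT}. But no procedure valid for
all metrics has been found.

We show that there is none. To our knowledge, no undecidability result
was known for this problem. Those of Manin and Weinberger \cite{MW}
concern immersions and embeddings of manifolds without a metric, and
come from global topology.
\medskip

Consider a linear system of $q$ equations for $r$ unknown functions,
\begin{equation}\label{system}
\sum_{|\mu|\leq\ell}A_\mu(x)\,\d^\mu U=F(x),
\end{equation}
where $\ell\geq1$ and the $q\times r$ matrices $A_\mu$ and the vector
$F$ are real and smooth on an open subset $\Omega\subset\R^m$. We call
$(m,q,r,\ell)$ its \emph{size}. Nothing is assumed about its type or
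about the compatibility of the equations.

\begin{theorem}\label{universal}
For each size there are integers $n$ and $p$ with the following
property. To any system \eqref{system} of that size corresponds a
symmetric tensor $g$ on $\Omega\times\R^{n-m}$, equal to the Euclidean
metric at the points of $\Omega\times\{0\}$, such that at any point
$o=(x,\ast)$ where $g$ is positive definite we have:
\begin{itemize}
\item[(i)] $\cl(g,o)\geq p$, with equality if and only if
\eqref{system} has a smooth solution near $x$.
\item[(ii)] If the system is analytic, then $\cl^\omega(g,o)=p$ if and
only if \eqref{system} has an analytic solution near $x$.
\end{itemize}
The components of $g$ are polynomials in the coordinates, the entries
of $F$, and the derivatives of order at most two of the entries of the
$A_\mu$. These polynomials have rational coefficients and depend only
on the size.
\end{theorem}

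Denef and Lipshitz \cite[Theorem 4.11]{DL} encoded Diophantine
equations in linear differential equations. Their construction and
Theorem \ref{universal} give the negative solution of the class
problem. Throughout, $\N=\{0,1,2,\dots\}$.

\begin{theorem}\label{undecidable}
There are integers $n,p$ and a symmetric $n\times n$ matrix
$g_\kappa(z)$ with entries in $\mathbb{Q}[\kappa,z_1,\dots,z_n]$ and
$g_\kappa(0)=I$ such that no algorithm decides, given $\kappa\in\N$,
whether $\cl(g_\kappa,0)\leq p$. The same is true for the analytic
class.
\end{theorem}

By an \emph{algebraic characterization} of the $n$-dimensional metrics
of class at most $p$ we mean a semialgebraic set $\Sigma$ of jets of
some fixed order of metrics on $\R^n$ such that an analytic metric has
class at most $p$ at a point exactly when its jets at all nearby
points belong to $\Sigma$.

\begin{corollary}\label{algebraic}
There are $n$ and $p$ for which no algebraic characterization exists.
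\end{corollary}

For smooth metrics it does not help to allow derivatives of all
orders, nor to discard an exceptional set of points.

\begin{corollary}\label{lewy}
There are an integer $p$ and a smooth Riemannian manifold $(M^n,g)$
such that, at every $o\in M^n$, we have $\cl(g,o)>p$ while $g$ has the
same Taylor series at $o$ as a metric $\tilde g$ with
$\cl(\tilde g,o)=p$.
\end{corollary}

This may be compared with the recent example in \cite{Op} of a smooth
surface metric, flat to infinite order at a point, that has no
isometric immersion into Euclidean $\R^3$ around that point. In
Corollary \ref{lewy} the dimension is large, but the failure occurs on
every open subset and for every ambient signature.

Finally, the two notions of class are different.

\begin{corollary}\label{analytic}
There is a polynomial Riemannian metric $g$ defined near the origin
of some $\R^n$ such that $\cl(g,0)<\cl^\omega(g,0)$.
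\end{corollary}

The integers $n$ and $p$ that we obtain are large, and the flat spaces
that realize the codimension $p$ are indefinite. Thus our results do
not settle the problem in low dimensions, nor its variant in which the
ambient space is required to be positive definite.

The proof of Theorem \ref{universal} has two steps. We first use flat
bilinear forms to show that the isometric immersion problem contains
its own linearization. We then show that the linearized problem
contains all linear systems.

\section{Flat bilinear forms}

This section contains the linear algebra that will force an isometric
immersion of least codimension to have a prescribed form.
\medskip

Let $Y$ and $W$ be finite dimensional real vector spaces, the second
one with a nondegenerate inner product. A symmetric bilinear map
$\sigma\colon Y\times Y\to W$ is \emph{flat} if
$\<\sigma(X,X'),\sigma(Z,Z')\>$ is symmetric in its four arguments.
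We write $\sigma_X=\sigma(X,\cdot)$, and call a subspace of $W$
\emph{isotropic} if the inner product vanishes identically on it. The
next lemma is due to Moore \cite{Mo}. We recall its short proof.

\begin{lemma}\label{moore}
Let $\sigma$ be flat, and let $X_0\in Y$ be such that $\sigma_{X_0}$
has maximal rank. Then $\sigma(Y,\ker\sigma_{X_0})$ is contained in
the isotropic subspace $\sigma_{X_0}(Y)\cap\sigma_{X_0}(Y)^\perp$.
\end{lemma}

\begin{proof}
Take $Z\in\ker\sigma_{X_0}$ and $X\in Y$. For $t\neq0$ the image of
$\sigma_{X_0+tX}$ contains $\sigma(X,Z)$. Since the rank is maximal,
these images converge to $\sigma_{X_0}(Y)$ as $t\to0$. Hence
$\sigma(X,Z)\in\sigma_{X_0}(Y)$. Moreover,
$\<\sigma(X,Z),\sigma(X_0,X')\>=\<\sigma(X_0,Z),\sigma(X,X')\>=0$
for all $X'\in Y$.
\end{proof}

Fix positive integers $b$ and $k$, and set
$$
K=2k(b+1)+1.
$$
From now on $Y=Y^1\oplus\cdots\oplus Y^k$ is the orthogonal sum of $k$
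copies of Euclidean $\R^K$. A dot denotes the Euclidean inner product,
and $\beta\colon Y\times Y\to\R^k$ is given by
$$
\beta(X,Z)=(X^1\cdot Z^1,\dots,X^k\cdot Z^k).
$$

\begin{lemma}\label{key}
Let $\phi_i,\phi_{ij}$, $1\leq i,j\leq b$, be vectors that together
span $\R^k$, and assume that $\dim W\leq2k$. Let
$\sigma\colon Y\times Y\to W$ be symmetric and flat, let
$\rho_i\colon Y\to W$ be linear maps and let $w_i,w_{ij}\in W$.
Suppose that
\begin{align}
\<\sigma(X,X'),\rho_iZ\>&=\<\sigma(Z,X'),\rho_iX\>,\label{k1}\\
\<\sigma(X,Z),w_i\>&=\beta(X,Z)\cdot\phi_i,\label{k2}\\
\<\sigma(X,Z),w_{ij}\>-\<\rho_iX,\rho_jZ\>
&=\beta(X,Z)\cdot\phi_{ij}\label{k3}
\end{align}
for all $X,X',Z\in Y$. Then $\dim W=2k$, and there is a basis
$\zeta_1,\dots,\zeta_k$ of an isotropic subspace $L\subset W$ such
that
$$
\sigma(X,Z)=\sum_{a=1}^k(X^a\cdot Z^a)\,\zeta_a
\quad\mbox{and}\quad\rho_i(Y)\subset L.
$$
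\end{lemma}

\begin{proof}
Choose $X_0$ as in Lemma \ref{moore} and set
$L=\sigma_{X_0}(Y)\cap\sigma_{X_0}(Y)^\perp$. The common kernel of
$\sigma_{X_0},\rho_1,\dots,\rho_b$ has codimension at most
$2k(b+1)<K$. Therefore it contains a unit vector $e_a\in Y^a$ for each
$a$. By Lemma~\ref{moore} we have $\sigma(Y,e_a)\subset L$.

Set $\zeta_a=\sigma(e_a,e_a)\in L$. Since $\rho_ie_a=0$, equations
\eqref{k2} and \eqref{k3} show that the vector
$\zeta=\sum_a\lambda_a\zeta_a$, for $\lambda\in\R^k$, satisfies
\begin{equation}\label{pairing}
\<\zeta,w_i\>=\lambda\cdot\phi_i\quad\mbox{and}\quad
\<\zeta,w_{ij}\>=\lambda\cdot\phi_{ij}.
\end{equation}
These numbers all vanish only if $\lambda=0$. In particular, the
$\zeta_a$ are linearly independent. As an isotropic subspace has at
most half the dimension of $W$, we conclude that
$$
\dim W=2k\quad\mbox{and}\quad
L=L^\perp=\spa\{\zeta_1,\dots,\zeta_k\}.
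$$

Flatness and \eqref{k1} now give
$$
\<\sigma(X,Z),\zeta_a\>=\<\sigma(X,e_a),\sigma(Z,e_a)\>=0,
\qquad
\<\zeta_a,\rho_iZ\>=\<\sigma(Z,e_a),\rho_ie_a\>=0.
$$
Thus $\sigma$ and the $\rho_i$ take values in $L^\perp=L$, and the
term $\<\rho_iX,\rho_jZ\>$ in \eqref{k3} is zero. Writing
$\sigma(X,Z)=\sum_a\lambda_a\zeta_a$ and comparing \eqref{pairing}
with \eqref{k2} and \eqref{k3}, we find that $\lambda=\beta(X,Z)$.
\end{proof}

\section{The associated metric}

Here we associate to a linearized immersion problem a metric whose
class tells whether that problem can be solved. Products of one-forms
are symmetric, that is,
$\omega\,\theta=\frac12(\omega\otimes\theta+\theta\otimes\omega)$.
\medskip

Let $B\subset\R^b$ be an open subset with coordinates $\xi_i$. We say
that a smooth map $\phi\colon B\to\R^k$ is \emph{$2$-full} if its
first and second partial derivatives span $\R^k$ at every point. Given
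such a map and a smooth symmetric tensor $h$ on $B$, consider the
linear equation
\begin{equation}\label{linear}
2\,d\phi\cdot du=h
\end{equation}
for a map $u$ with values in $\R^k$. It says that $h$ is the derivative
at $t=0$ of the tensor induced by $\phi+tu$ from the Euclidean metric.

Define $Q\colon Y\to\R^k$ by $Q(y)=\frac12\beta(y,y)$. The
\emph{associated metric} is
\begin{equation}\label{metric}
g=h+|dy|^2+2\,d\phi\cdot dQ,
\end{equation}
on the open subset of $B\times Y$ where this tensor is nondegenerate.

\begin{proposition}\label{associated}
Let $\phi$ be $2$-full, and let $o=(\xi_0,y_0)$ be a point where $g$
is nondegenerate. No neighborhood of $o$ has an isometric immersion
into an $\E^N$ with $N<kK+2k$. Some neighborhood has one with
$N=kK+2k$ if and only if \eqref{linear} has a smooth solution near
$\xi_0$. For analytic $\phi$ and $h$, the same equivalence holds
between analytic immersions and analytic solutions.
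\end{proposition}

\begin{proof}
If $u$ solves \eqref{linear}, then
$$
f(\xi,y)=\big(\phi(\xi),\,u(\xi)+Q(y),\,y\big)
$$
induces $g$ from the quadratic form
$(v,v',y)\mapsto2\,v\cdot v'+|y|^2$ on $\R^k\times\R^k\times Y$.

Conversely, let $f$ be an isometric immersion into $\E^N$, with
$N\leq kK+2k$, of a product of balls centered at $\xi_0$ and $y_0$.
Subscripts $i,j$ on $f$ denote derivatives with respect to the
$\xi_i$, and Greek subscripts denote derivatives with respect to the
standard coordinates $y_\alpha$ of $Y$. We write $a(\alpha)$ for the
index of the summand $Y^a$ to which $y_\alpha$ belongs.
\medskip

\noindent\emph{Step 1: The second derivatives.} Set
$\Psi(\xi,y)=\phi(\xi)\cdot Q(y)$. The components of the metric are
$g_{ij}=h_{ij}(\xi)$, $g_{i\alpha}=\Psi_{i\alpha}$ and
$g_{\alpha\gamma}=\delta_{\alpha\gamma}$. The formula for the
Christoffel symbols of the first kind yields
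\begin{equation}\label{christoffel}
\<f_{\alpha\gamma},f_\mu\>=\<f_{i\alpha},f_\mu\>
=\<f_{i\alpha},f_j\>=0,\qquad
\<f_{\alpha\gamma},f_j\>=\Psi_{j\alpha\gamma}.
\end{equation}
For any four indices we have
$$
\d_D\<f_{AB},f_C\>-\d_B\<f_{AD},f_C\>
=\<f_{AB},f_{CD}\>-\<f_{AD},f_{CB}\>.
$$
Taking $(A,B,C,D)$ equal to $(\alpha,\gamma,\mu,\nu)$,
$(\alpha,\gamma,\mu,i)$ and $(\alpha,\gamma,j,i)$, and using
\eqref{christoffel}, we obtain
\begin{gather*}
\<f_{\alpha\gamma},f_{\mu\nu}\>=\<f_{\alpha\nu},f_{\mu\gamma}\>,
\qquad
\<f_{\alpha\gamma},f_{i\mu}\>=\<f_{\mu\gamma},f_{i\alpha}\>,\\
\<f_{\alpha\gamma},f_{ij}\>-\<f_{i\alpha},f_{j\gamma}\>
=\Psi_{ij\alpha\gamma}.
\end{gather*}

At a given point, let $W$ be the orthogonal complement of the
orthonormal vectors $f_\alpha$. It is nondegenerate, has dimension
$N-kK\leq2k$, and contains $f_{\alpha\gamma}$ and $f_{i\alpha}$ by
\eqref{christoffel}. Put
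$\sigma(\d_\alpha,\d_\gamma)=f_{\alpha\gamma}$ and
$\rho_i\d_\alpha=f_{i\alpha}$, and let $w_i,w_{ij}$ be the orthogonal
projections of $f_i,f_{ij}$ onto $W$. The above identities are the
hypotheses of Lemma \ref{key} for the vectors $\d_i\phi$ and
$\d_i\d_j\phi$. Hence $N=kK+2k$, which is the first assertion.
Moreover, at each point
\begin{equation}\label{second}
f_{\alpha\gamma}=\delta_{\alpha\gamma}\,\zeta_{a(\alpha)}
\quad\mbox{and}\quad f_{i\alpha}\in L,
\end{equation}
where $\zeta_1,\dots,\zeta_k$ is a basis of an isotropic subspace $L$.
The first equation shows that the $\zeta_a$ are smooth.
\medskip

\noindent\emph{Step 2: Integration along $Y$.} Given $a$ and $\gamma$,
choose $\alpha\neq\gamma$ with $a(\alpha)=a$. Then
$\d_\gamma\zeta_a=\d_\gamma f_{\alpha\alpha}
=\d_\alpha f_{\alpha\gamma}=0$. Consequently,
$$
f(\xi,y)=\sum_aQ_a(y)\,\zeta_a(\xi)
+\sum_\alpha y_\alpha E_\alpha(\xi)+f^0(\xi)
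$$
for smooth maps $E_\alpha$ and $f^0$. By \eqref{second}, the vector
$$
f_{i\alpha}=y_\alpha\,\d_i\zeta_{a(\alpha)}+\d_iE_\alpha
$$
lies in $L(\xi)$ for all $y$ in an open set. Thus both $\d_i\zeta_a$
and $\d_iE_\alpha$ lie in $L(\xi)$. It follows that $L$ is a constant
subspace of $\E^N$, that each $E_\alpha$ is constant modulo $L$, and
that $f_j-\d_jf^0\in L$. The equation $\<f_{i\alpha},f_j\>=0$ then
becomes
\begin{equation}\label{orth}
\<\d_i\zeta_a,\d_jf^0\>=\<\d_iE_\alpha,\d_jf^0\>=0.
\end{equation}
The equations $\<df,df\>=g$ and \eqref{christoffel} are polynomial in
$y$, so they remain valid at $y=0$. There they say that the $E_\alpha$
are orthonormal and orthogonal to $L$, and that
\begin{equation}\label{zero}
\<E_\alpha,df^0\>=0,\qquad\<\zeta_a,df^0\>=d\phi_a,\qquad
\<df^0,df^0\>=h.
\end{equation}

\noindent\emph{Step 3: The solution.} Set $\bar E_\alpha=E_\alpha(\xi_0)$
and $\epsilon_\alpha=E_\alpha-\bar E_\alpha\in L$. The orthogonal
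complement of the $\bar E_\alpha$ is nondegenerate of dimension $2k$
and contains $L$. Hence it equals $L\oplus L'$ for another isotropic
subspace $L'$. Decompose
$$
f^0=w+w'+\sum_\alpha z_\alpha\bar E_\alpha,
\qquad w\in L,\quad w'\in L'.
$$
Since $\<dw,dw'\>=\<dw,df^0\>$, the last and the first equations in
\eqref{zero} read
$$
h=2\<dw,df^0\>+\sum_\alpha dz_\alpha^2
\quad\mbox{and}\quad
\<\epsilon_\alpha,df^0\>=-dz_\alpha.
$$
Define functions $u_1,\dots,u_k$ near $\xi_0$ by
$$
\sum_au_a\zeta_a=w-\frac12\sum_\alpha z_\alpha\epsilon_\alpha.
$$
Differentiate this equality and take the symmetrized inner product
with $2\,df^0$. By \eqref{orth} the terms that contain $d\zeta_a$ or
$d\epsilon_\alpha$ drop out, and what is left is
$$
2\sum_adu_a\,d\phi_a=2\<dw,df^0\>+\sum_\alpha dz_\alpha^2=h.
$$
Thus $u$ solves \eqref{linear}. Both constructions in this proof
preserve analyticity.
\end{proof}

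\section{The linear problem}

Our next goal is to write an arbitrary linear system as an instance of
\eqref{linear}. Each equivalence in this section is asserted for
smooth solutions and, when the data are analytic, also for analytic
solutions. The proofs are the same in both cases.

\subsection{A normal form}

We call a system \emph{normal} if it has the form
\begin{equation}\label{normal}
\sum_{i=1}^mA_i(x)\,\d_iU=F(x)\qquad\mbox{with}\qquad
\sum_{i=1}^m\d_iA_i=0.
\end{equation}

\begin{lemma}\label{reduction}
For any system \eqref{system} on $\Omega$ there is a normal system on
$\Omega\times\R^2$ that is solvable near a point $(x,x',x'')$ if and
only if \eqref{system} is solvable near $x$. Its size depends only on
that of \eqref{system}, and its coefficients are universal integer
polynomials in $x',x''$, the entries of the $A_\mu$ and their first
derivatives. Its right hand side consists of $F$ and zeros.
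\end{lemma}

\begin{proof}
Taking the derivatives of order less than $\ell$ as new unknowns, we
may assume that the system is
\begin{equation}\label{first}
\sum_iA_i\,\d_iU+CU=F.
\end{equation}
To remove the term $CU$, introduce a variable $x'$ and a second
unknown vector $V$, and consider
$$
\d_{x'}U=0,\qquad\d_iV-x'\d_iU=0\;\;\mbox{for all } i,\qquad
\sum_iA_i\,\d_iU+C\,\d_{x'}V=F.
$$
A solution $U$ of \eqref{first} gives the solution $(U,x'U)$.
Conversely, a solution on a coordinate box has $U=U(x)$ and
$V=x'U+\chi(x')$. Then $U+\dot\chi(x')$ solves \eqref{first} for any
fixed $x'$.

Renaming the variables and unknowns, we now have a system
$\sum_iA_i\d_iU=F$. With one more variable $x''$ it is equivalent to
$$
\d_{x''}U=0,\qquad
\sum_iA_i\,\d_iU-x''\Big(\sum_i\d_iA_i\Big)\d_{x''}U=F,
$$
and this system is normal.
\end{proof}

\subsection{The encoding}

Fix a normal system \eqref{normal} on $\Omega\subset\R^m$ with $q$
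equations and $r$ unknowns. Set
$$
T=\R^r\oplus(\R^q)^m\quad\mbox{and}\quad
B=\Omega\times\R\times T\subset\R^b,
$$
where $b=m+1+r+mq$. The points of $B$ are written $\xi=(x,s,t)$, where
$t=(t^0,t^1,\dots,t^m)$ with $t^0\in\R^r$ and $t^1,\dots,t^m\in\R^q$.
Define a map $c\colon B\to\R^r$ and a symmetric tensor $G$ by
$$
c=t^0+\sum_{i=1}^mA_i(x)^\top t^i\quad\mbox{and}\quad
G=dx_1\,\big(F(x)\cdot dt^1\big).
$$
For a symmetric bilinear form $S$ on $\R^b$ let $\D S\in\R^q$ have
components
$$
(\D S)_l=2\sum_{i=1}^mS\big(\d/\d x_i,\d/\d t^i_l\big).
$$
Notice that $\D G=F$. Consider the fixed vector space
$$
\A_0=\{S:\;S(\d/\d s,\cdot)=0,\;\;S|_{T\times T}=0,\;\;\D S=0\},
$$
and choose a basis $S_1,\dots,S_e$ of it with rational entries.

We let $\phi\colon B\to\R^k$, with $k=b+e+r$, and $h$ be given by
\begin{equation}\label{data}
\phi(\xi)=\big(\xi,\;S_1(\xi,\xi),\dots,S_e(\xi,\xi),\;s\,c\big),
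\qquad h=|d\xi|^2+2s^2G.
\end{equation}

\begin{proposition}\label{encoding}
The map $\phi$ is $2$-full. Moreover, equation \eqref{linear} with the
data \eqref{data} is solvable near a point $(x_0,s_0,t_0)\in B$ if and
only if \eqref{normal} is solvable near $x_0$.
\end{proposition}

\begin{proof}
Each component $c_j$ of $c$ is independent of $s$ and linear in $t$,
and $\D\Hess c_j$ is the $j$th column of $\sum_i\d_iA_i=0$. Hence
\begin{equation}\label{hess}
\Hess c_j\in\A_0\quad\mbox{and}\quad
\Hess(sc_j)\equiv2\,ds\,dc_j\pmod{\A_0}.
\end{equation}
Since $\d c/\d t^0$ is the identity matrix, the Hessians of the last
$e+r$ components of $\phi$ form at each point a basis of
$$
\A=\A_0\oplus\spa\{ds\,dc_1,\dots,ds\,dc_r\}.
$$
The remaining components of $\phi$ are the coordinates of $B$, and
therefore $\phi$ is $2$-full.

As is usual for the linearized problem (see \cite{BGY}), we pass to an
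equation for a one-form. Denote by $\delta v=\sum_idv_i\,d\xi_i$ the
symmetrized derivative of $v=\sum_iv_i\,d\xi_i$. Given $u$, set
$v=u\cdot d\phi-\frac12\,\xi\cdot d\xi$. Then
$$
\delta v=d\phi\cdot du-\tfrac12|d\xi|^2+\sum_{a>b}u_a\Hess\phi_a,
$$
so \eqref{linear} says that
$\delta v-s^2G=\sum_{a>b}u_a\Hess\phi_a$. The form $v$ and the
functions $u_a$, $a>b$, can be prescribed freely, and they determine
$u_1,\dots,u_b$. Thus \eqref{linear} is solvable near a point if and
only if there is a one-form $v$ near that point such that
\begin{equation}\label{oneform}
\delta v-s^2G\in\A.
\end{equation}
We also record that, for any map $Z$ with values in $\R^r$,
\eqref{hess} and the definition of $c$ give
\begin{gather}
\delta(Z\cdot dc)\equiv dZ\cdot dc\pmod{\A_0},\label{z1}\\
\big(\D(dZ\cdot dc)\big)_l
=\sum_i\Big(A_i\frac{\d Z}{\d x_i}\Big)_l
+\sum_i\frac{\d Z}{\d t^i_l}\cdot\frac{\d c}{\d x_i}.\label{z2}
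\end{gather}

Suppose that $U(x)$ solves \eqref{normal}, and take
$v=s^2\,U\cdot dc$. By \eqref{z1},
$$
\delta v-s^2G\equiv2s\,ds\,(U\cdot dc)+s^2(dU\cdot dc-G)
\pmod{\A_0}.
$$
The first term on the right belongs to $\A$. The tensor
$dU\cdot dc-G$ does not involve $ds$, vanishes on $T\times T$, and is
annihilated by $\D$ in view of \eqref{z2}. So it belongs to $\A_0$,
and \eqref{oneform} holds.

Conversely, suppose that \eqref{oneform} holds on a coordinate box
around $(x_0,s_0,t_0)$, say
$$
\delta v=s^2G+ds\,(\lambda\cdot dc)+S,
$$
where $\lambda$ and $S$ take values in $\R^r$ and $\A_0$,
respectively. Write $v=\psi\,ds+\omega$ with $\omega(\d/\d s)=0$, and
let $d'$ and $\delta'$ be the operators $d$ and $\delta$ in the
variables $(x,t)$. Separating the terms according to their degree in
$ds$, we obtain
$$
\d_s\psi=0,\qquad d'\psi+\d_s\omega=\lambda\cdot dc,\qquad
\delta'\omega=s^2G+S.
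$$
The first two equations give $\d_s^2\omega=\d_s\lambda\cdot dc$.
Differentiating the third one twice with respect to $s$, we see that
$Z(x,t)=\frac12\,\d_s\lambda(x,s_0,t)$ satisfies
\begin{equation}\label{final}
\delta(Z\cdot dc)-G\in\A_0.
\end{equation}

In particular, for fixed $x$ the restriction of $Z\cdot dc$ to $T$ has
vanishing symmetrized derivative. It is thus dual to a Killing field
of the Euclidean space $T$, and its coefficients are affine in $t$.
The coefficients of $dt^0$ are the components of $Z$. Hence $Z$ is
affine in $t$, and we extend it as such to all $t\in T$. By \eqref{z1}
and \eqref{final} we have $\D(dZ\cdot dc)=F$. This identity is
polynomial in $t$, so it holds at $t=0$. There $\d c/\d x_i=0$, and
\eqref{z2} shows that $U(x)=Z(x,0)$ solves \eqref{normal}.
\end{proof}

\section{The main results}

We now assemble the two constructions and apply them to particular
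systems.
\medskip

\noindent\emph{Proof of Theorem \ref{universal}:} Replace
\eqref{system} by the normal system of Lemma \ref{reduction}, form
$\phi$ and $h$ as in \eqref{data}, and let $g$ be given by
\eqref{metric}. The integers
$$
n=b+kK\quad\mbox{and}\quad p=2k-b
$$
depend only on the size of \eqref{system}, and $n+p=kK+2k$. At points
where $s=0$ and $y=0$ we have $g=|d\xi|^2+|dy|^2$. Parts $(i)$ and
$(ii)$ follow from Proposition \ref{associated}, Proposition
\ref{encoding} and Lemma \ref{reduction}. The statement about the
components of $g$ is read off from \eqref{metric} and \eqref{data}:
the $A_\mu$ are differentiated once in Lemma \ref{reduction} and once
in $d\phi$, whereas $F$ enters only through $G$.\qed
\vspace{2ex}

\noindent\emph{Proof of Theorem \ref{undecidable}:} By the theorem of
Davis, Putnam, Robinson and Matiyasevich \cite{Mat}, there is a
polynomial $P(\kappa,\nu_1,\dots,\nu_m)$ with integer coefficients for
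which the set
$$
H=\{\kappa\in\N:\;P(\kappa,\nu)=0\;\mbox{ for some }\nu\in\N^m\}
$$
is not recursive. Following \cite{DL}, consider on $\R^m$ the equation
\begin{equation}\label{euler}
(1-x_1)\cdots(1-x_m)\,P(\kappa,x_1\d_1,\dots,x_m\d_m)\,U=1.
\end{equation}
We regard it as a system of a size independent of $\kappa$. Its
coefficients are integer polynomials in $\kappa$ and $x$, so Theorem
\ref{universal} provides a matrix $g_\kappa$ of the required form.

The Taylor coefficients at the origin of a smooth solution of
\eqref{euler} must satisfy $P(\kappa,\nu)U_\nu=1$ for all
$\nu\in\N^m$. Thus there is no smooth solution near the origin if
$\kappa\in H$. If $\kappa\in\N\setminus H$, then
$|P(\kappa,\nu)|\geq1$ for all $\nu$, and
$$
U=\sum_{\nu\in\N^m}\frac{x^\nu}{P(\kappa,\nu)}
$$
is an analytic solution for $\max_i|x_i|<1$. Therefore both
$\cl(g_\kappa,0)$ and $\cl^\omega(g_\kappa,0)$ equal $p$ when
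$\kappa\notin H$, and both exceed $p$ when $\kappa\in H$.\qed
\vspace{2ex}

\noindent\emph{Proof of Corollary \ref{algebraic}:} For
$\kappa\in\R$ let $g_\kappa$ correspond to the equation
$$
(1-x)(xU'-\kappa U)=1.
$$
As in the preceding proof, there is no smooth solution near the origin
if $\kappa\in\N$, whereas $\sum_{j\geq0}x^j/(j-\kappa)$ is an analytic
solution otherwise. Hence
$$
\{\kappa\in\R:\;\cl(g_\kappa,0)\leq p\}=\R\setminus\N.
$$
The jets of $g_\kappa$ are polynomial in $\kappa$ and in the point. If
there were an algebraic characterization, the Tarski--Seidenberg
theorem would make this set semialgebraic. But it has infinitely many
connected components.\qed
\vspace{2ex}

\noindent\emph{Proof of Corollary \ref{lewy}:} Lewy \cite{Le} proved
that there is a smooth function $F\colon\R^3\to\mathbb{C}$ such that
$$
\mathcal{L}U=-\d_1U-i\,\d_2U+2i(x_1+ix_2)\,\d_3U=F
$$
has no smooth solution on any nonempty open set. Apply Theorem
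\ref{universal} to the system formed by the real and imaginary parts,
and let $M^n$ be the open set where $g$ is positive definite. Then
$\cl(g,o)>p$ for all $o\in M^n$.

Fix $o=(x,\ast)\in M^n$. Since the equation can be solved for $\d_1U$,
it has a formal power series solution at $x$. By Borel's lemma this is
the Taylor series of a smooth function $\tilde U$. Then
$\tilde F=\mathcal{L}\tilde U$ and $F$ have the same Taylor series at
$x$. Consequently, the tensor $\tilde g$ that corresponds to
$\mathcal{L}U=\tilde F$ has the same Taylor series at $o$ as $g$. In
particular it is positive definite at $o$, and $\cl(\tilde g,o)=p$ by
Theorem \ref{universal}.\qed
\vspace{2ex}

\noindent\emph{Proof of Corollary \ref{analytic}:} We use Euler's
divergent series. The function
$$
U(x)=\int_0^\infty\frac{e^{-\tau}}{1+x^2\tau}\,d\tau
$$
is smooth on $\R$ and satisfies
$$
\tfrac12x^3U'+(1+x^2)U
=-\int_0^\infty\frac{\d}{\d\tau}
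\Big(\frac{e^{-\tau}}{1+x^2\tau}\Big)d\tau=1.
$$
The Taylor coefficients at the origin of any solution of this equation
obey $U_0=1$, $U_1=0$ and $2U_j=-jU_{j-2}$ for $j\geq2$. Its Taylor
series is thus $\sum_j(-1)^jj!\,x^{2j}$, and no solution is analytic
at the origin. The metric given by Theorem \ref{universal} is
polynomial and has $\cl(g,0)=p<\cl^\omega(g,0)$.\qed

\begin{remarks}
$(1)$ The term $|d\xi|^2$ in \eqref{data} may be replaced by any
nondegenerate form with constant coefficients, since such a form is
the symmetrized derivative of a linear one-form. Proposition
\ref{associated} does not use the signature of $g$. Hence the results
have analogues for Lorentzian metrics, with the same proofs.
\vspace{1ex}

\noindent $(2)$ The map $\phi$ in \eqref{data} is an embedding into
Euclidean space. Applying Lemma \ref{reduction} and Proposition
\ref{encoding} to \eqref{euler} shows that the \emph{linearized}
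Euclidean problem is undecidable: no algorithm tells whether a
polynomial first order variation of the metric of a polynomial
Euclidean submanifold is induced, near a given point, by a variation
of the submanifold.
\end{remarks}

\end{document}
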